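\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=magenta}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zq}{\Z[[q]]}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Seven}{\mathcal{S}^{\mathrm{even}}}
\newcommand{\Sodd}{\mathcal{S}^{\mathrm{odd}}}
\newcommand{\Oeven}{\Omega_\ell^{\mathrm{even}}}
\newcommand{\Oodd}{\Omega_\ell^{\mathrm{odd}}}
\newcommand{\kodd}{k_\ell^{\mathrm{odd}}}
\newcommand{\op}{\,|\,}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\pf}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
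\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[$\ell$-adic stabilization of partition functions]
{A short proof of $\ell$-adic stabilization for partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belmont, Lee, Musat, and Trebat-Leder showed that the generating functions for $r$-colored partitions, and for Andrews's $\spt$-function, along progressions $\ell^bn+\delta$ eventually span a fixed module of small rank modulo $\ell^m$. We give a short elementary proof of both theorems, including their bounds for the rank and for the point of stabilization. It rests on one estimate at the cusp $0$ of $\Gamma_0(\ell)$ and on Serre's bound for filtrations. The argument also recovers Garvan's congruences for $\spt$ modulo $\ell^{\lfloor (b+1)/2\rfloor}$, for $\ell=5,7,13$, without modular equations.
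\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the ways of writing $n$ as an unordered sum of positive integers. Ramanujan's congruences imply that for $\ell=5,7,11$ the numbers $p((\ell^bn+1)/24)$ tend to zero $\ell$-adically as $b$ grows. Folsom, Kent, and Ono \cite{FKO} found what happens for an arbitrary prime $\ell\ge5$: modulo $\ell^m$, the generating functions of these numbers eventually span a module whose rank is bounded independently of $m$. Boylan and Webb \cite{BW} sharpened the estimate for how soon this happens. Belmont, Lee, Musat, and Trebat-Leder \cite{BLMT} extended both results to colored partitions and to the smallest parts function. The purpose of this paper is to simplify the proofs of their two main theorems.

Two methods have been used for results of this kind. The method of \cite{BW,BLMT}, later applied to $\ell$-regular partitions in \cite{EG}, splits each form into several summands and estimates these separately modulo each power of $\ell$. It then bounds the rank and the point of stabilization by two further arguments. The second method uses overconvergent modular forms, and goes back to an argument of Calegari presented in Ramsey's appendix to \cite{FKO}. Wang \cite[Theorem C]{W} has recently obtained a very general quantitative result in this way, using Katz expansions, the canonical subgroup, and the ordinary projector. His theorem gives recurrences modulo $\ell^m$ beyond a depth linear in $m$, and in some cases it is sharper than the bounds below. Our proof uses only classical modular forms.

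\subsection{Powers of the partition function}
Put $q=e^{2\pi iz}$ and $\eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n)$. The number $p_r(n)$ of $r$-colored partitions of $n$ is given by $\eta(z)^{-r}=\sum p_r(n)q^{n-r/24}$. All arithmetic functions are taken to vanish outside the nonnegative integers. For $b\ge0$ set
\begin{equation}
P_\ell(r,b;z):=\sum_{n\in\Z}p_r\pf{\ell^bn+r}{24}q^{n/24}
\end{equation}
and
\begin{equation}\label{Ldef}
L_\ell(r,b;z):=\begin{cases}\eta(z)^rP_\ell(r,b;z)&\text{for even $b$,}\\
\eta(\ell z)^rP_\ell(r,b;z)&\text{for odd $b$.}\end{cases}
\end{equation}
The modules in question are
\begin{equation}\label{Lambdadef}
\Lambda_\ell(r,b,m):=\operatorname{Span}_{\Z/\ell^m\Z}\{L_\ell(r,b+2i;z)\bmod\ell^m: i\ge0\}.
\end{equation}
They form two decreasing sequences, one for each parity of $b$. The \emph{rank} of a $\Z/\ell^m\Z$-module means its least number of generators. Let $S_k$ denote the cusp forms of weight $k$ on $\SL_2(\Z)$. For even $k\ge4$, the number $\dim S_k$ is $\fl{k/12}-1$ if $k\equiv2\pmod{12}$, and $\fl{k/12}$ otherwise. Put
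\[
\kodd(r):=(\fl{r/2}+1)(\ell-1).
\]
The integers $d_\ell(r)$ and $d'_\ell(r)$ below are those of \cite{BLMT}. They depend only on linear algebra modulo $\ell$, and we recall them in Section~\ref{S4}.

\begin{theorem}[{\cite[Theorem 1.1]{BLMT}}]\label{main}
Let $r,m\ge1$, and let $\ell\ge r+5$ be prime. There is a least integer $b_\ell(r,m)\ge1$ such that
\[
\Lambda_\ell(r,b,m)=\Lambda_\ell(r,b+2,m)\qquad\text{for all }b\ge b_\ell(r,m).
\]
\begin{enumerate}
\item The stable modules $\Oodd(r,m)$ and $\Oeven(r,m)$, obtained from odd and from even $b$, are isomorphic. Their rank is at most
\[
R_\ell(r):=\dim S_{\kodd(r)}-\fl{\frac{r(\ell^2-1)}{24\ell}}.
\]
\item We have $b_\ell(r,1)\le2d_\ell(r)+1$ and
\[
b_\ell(r,m)\le2(d_\ell(r)+1)+2(d'_\ell(r)+1)(m-1).
\]
\end{enumerate}
\end{theorem}

Small rank leads to congruences, as in \cite[Corollary 1.2]{BLMT}.

\begin{corollary}\label{rankone}
If the stable modules have rank at most $1$, then there is an integer $C$ prime to $\ell$ such that
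\[
p_r\pf{\ell^{b+2}n+r}{24}\equiv C\,p_r\pf{\ell^bn+r}{24}\pmod{\ell^m}
\]
for all $n$ and all $b\ge b_\ell(r,m)$. If the rank is $0$, both sides vanish modulo $\ell^m$.
\end{corollary}

\begin{remarks}
(1) The operators we use come from \cite{FKO,BLMT}. The idea that they lower the weight of a series divisible by $\ell$ comes from \cite[Lemma 3.6]{BW} and \cite[\S3]{BLMT}. To reach level one we take two steps at a time. This device is the one by which Yang \cite[\S\S3--4]{Y} proved Chua's conjecture modulo $\ell$, through the Hecke operator $T(\ell^2)$.

(2) The proof is short for two reasons. First, in weight $\ell^{j-1}(\ell-1)$ the error in Yang's device vanishes modulo $\ell^j$. The lowering of weights then follows in a few lines, with no further estimates. Second, a single fact about abelian groups, Proposition~\ref{abstract}, gives the stabilization, the bound for $b_\ell(r,m)$, and the rank together. It replaces the injections and the inductive lifting of \cite[\S\S4--5]{BLMT}.
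\end{remarks}

\subsection{The $\spt$ function}
Andrews \cite{A} defined $\spt(n)$ to be the sum, over all partitions of $n$, of the multiplicity of the smallest part. Put $\mathbf a(n):=12\,\spt(n)+(24n-1)p(n)$, and for $b\ge1$ set
\begin{equation}\label{Pspt}
P_\ell(\spt,b;z):=\sum_{n\in\Z}\left(\mathbf a\pf{\ell^bn+1}{24}-\pf{12}{\ell}\ell\,\mathbf a\pf{\ell^{b-2}n+1}{24}\right)q^{n/24}.
\end{equation}
Define $L_\ell(\spt,b;z)$ and $\Lambda_\ell(\spt,b,m)$ from these series as in \eqref{Ldef} and \eqref{Lambdadef}, with exponent $1$ on $\eta$. The integer $d_\ell(\spt)$ is also recalled in Section~\ref{S4}.

\begin{theorem}[{\cite[Theorem 1.5]{BLMT}}]\label{mainspt}
Let $m\ge1$, and let $\ell\ge5$ be prime. Then
\[
\Lambda_\ell(\spt,b,m)=\Lambda_\ell(\spt,b+2,m)\qquad\text{for all }b\ge2(d_\ell(\spt)+1)m+1.
\]
The stable modules $\Oodd(\spt,m)$ and $\Oeven(\spt,m)$ are isomorphic, and their rank is at most
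\[
R_\ell(\spt):=\dim S_{\ell+1}-\fl{\frac{\ell^2-1}{24\ell}}.
\]
\end{theorem}

Garvan \cite{G} proved the next congruences, along with stronger two-term ones, by means of modular equations. They are obtained in \cite[Corollary 1.6]{BLMT} with the loss of one power of $\ell$. Our argument avoids that loss.

\begin{corollary}[Garvan]\label{garvan}
If $\ell\in\{5,7,13\}$, $b\ge1$, and $24n\equiv1\pmod{\ell^b}$, then
\[
\spt(n)\equiv0\pmod{\ell^{\fl{(b+1)/2}}}.
\]
\end{corollary}

\subsection{An example}
Take $\ell=7$ and $r=2$. Since $S_6=0$, the spaces $\Seven(2)$ and $\Sodd(2)$ of Section~\ref{S4} vanish, and $d'_7(2)=0$. We have $L_7(2,1;z)=10q+481q^2+\cdots$, which is nonzero modulo $7$, while $L_7(2,2;z)\equiv0\pmod7$. Hence $d_7(2)=1$, and Theorem~\ref{main} gives $b_7(2,m)\le2m+2$. Incidentally, this pair is an exception to the conjecture in \cite[\S5]{BLMT} that $d_\ell(r)=0$ whenever $\ell\ge r+5$.

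\subsection{Outline}
Section~\ref{S2} introduces the operators, lists the results we quote, and treats filtrations. Section~\ref{S3} proves the estimate at the cusp $0$ and uses it to find, for each of $p_r$ and $\spt$, a group of power series preserved by the operators. Section~\ref{S4} contains the algebra, and Section~\ref{S5} deduces the theorems and corollaries. No result of \cite{BLMT}, \cite{BW}, or \cite{FKO} is used.

\section{Modular properties of the generating functions}\label{S2}

\subsection{Basic definitions}
Fix a prime $\ell\ge5$. Let $M_k^!(\Gamma)$ be the complex space of weakly holomorphic forms of weight $k$ on $\Gamma$. We write $M_k$ for the group of holomorphic forms of weight $k$ on $\SL_2(\Z)$ \emph{with coefficients in $\Z$}. A bar denotes the image in $\F_\ell[[q]]$.

Operators act on the right, so that $AB$ means $A$ followed by $B$. Put $\Phi(z):=\eta(\ell^2z)/\eta(z)$. For $r\ge0$ define
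\[
\Big(\sum c(n)q^{n/24}\Big)\op U:=\sum c(\ell n)q^{n/24},\qquad f\op D_r:=(f\Phi^r)\op U,
\]
and set $X_r:=UD_r$ and $Y_r:=D_rU$. Note that $D_0=U$. Since $\ell$ is prime to $24$, on series with integral exponents $U$ is Atkin's operator $f\mapsto\ell^{-1}\sum_{t=0}^{\ell-1}f((z+t)/\ell)$.

All of these operators preserve $\Zq$. As $\Phi$ begins with $q^{(\ell^2-1)/24}$, for $f\in\Zq$ we have
\begin{equation}\label{order}
f\op D_r\in q^{\lceil r(\ell^2-1)/(24\ell)\rceil}\Zq,\qquad
f\op Y_r\in q^{\lceil r(\ell^2-1)/(24\ell^2)\rceil}\Zq.
\end{equation}

We abbreviate the objects of the introduction to $P_b$, $L_b$, and $\Lambda(b)$, taking $r=1$ in the case of $\spt$. Clearly $P_b\op U=P_{b+1}$. The rule $(F(\ell z)G(z))\op U=F\cdot(G\op U)$ therefore gives
\begin{equation}\label{recursion}
L_{b+1}=\begin{cases}L_b\op D_r&\text{for even $b$,}\\ L_b\op U&\text{for odd $b$.}\end{cases}
\end{equation}
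For $p_r$ the sequence starts with $L_0=1$. For $\spt$ it starts with $L_1\in\Zq$, whose constant term is $\pm\ell$ because $\mathbf a(0)=-1$.

We quote the following facts. The last is needed only for $\spt$.

\begin{enumerate}
\item[(F1)] For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, the function $\eta(\gamma z)$ is a root of unity times $\sqrt{cz+d}\,\eta(z)$. We have $\Phi\in M_0^!(\Gamma_0(\ell^2))$ and
\[
H(z):=\eta(z)^{2\ell}/\eta(\ell z)^2\in M^!_{\ell-1}(\Gamma_0(\ell))
\]
by \cite[Theorem 1.64]{O}. The operator $U$ maps $M_k^!(\Gamma_0(\ell^2))$ to $M_k^!(\Gamma_0(\ell))$, by the coset computation of \cite[Lemma 7]{AL}. Thus each $D_r$ preserves $M_k^!(\Gamma_0(\ell))$.

\item[(F2)] Let $k\ge4$ be even and $s=\dim S_k$. Then $M_k^!(\SL_2(\Z))$ has a basis of forms $q^n+O(q^{s+1})$ with integer coefficients, one for each integer $n\le s$. Those with $n\ge0$ are a basis of $M_k$. See \cite{DJ}.

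\item[(F3)] There is $E\in M_{\ell-1}$ with $E\equiv1\pmod\ell$, namely a multiple of the Eisenstein series. The operator $U$ preserves $\Mb_k$. For nonzero $f\in\Mb_k$, the \emph{filtration} $\omega(f):=\min\{k':f\in\Mb_{k'}\}$ is congruent to $k$ modulo $\ell-1$, and
\[
\omega(f\op U)\le\ell+\frac{\omega(f)-1}{\ell},
\]
where $\omega(0)=-\infty$. See \cite[\S1 and \S2.2, Lemme 2]{S}.

\item[(F4)] The function $G(z):=H(z)L_\ell(\spt,1;z)$ is a modular form of weight $\ell+1$ on $\Gamma_0(\ell)$, and $(\ell z)^{-\ell-1}G(-1/(\ell z))\in\Zq$. See \cite[Theorem 2.2]{G} and the formula that ends its proof.
\end{enumerate}

\subsection{Filtrations}
Put $W_n:=\Mb_{n(\ell-1)}$. Multiplication by $E$ shows that $W_n\subseteq W_{n+1}$. Let $\rho:=\fl{r/2}+1$, so that $W_\rho=\Mb_{\kodd(r)}$.

\begin{lemma}\label{filtration}
Suppose that $r\ge1$ and $\ell\ge r+5$. Then
\[
W_1\op D_r\subseteq W_\rho,\qquad W_\rho\op U\subseteq W_1,\qquad W_{n\ell}\op Y_r\subseteq W_n\quad(n\ge1).
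\]
\end{lemma}

\begin{proof}
If $n\ge1$ and $f\in W_{n\ell-2}$, then (F3) gives $\omega(f\op U)\le(n+1-\frac1\ell)(\ell-1)$. This filtration is a multiple of $\ell-1$ unless $f\op U=0$, so
\begin{equation}\label{serre}
W_{n\ell-2}\op U\subseteq W_n.
\end{equation}
Modulo $\ell$ we have $\Phi^r\equiv\Delta^{r(\ell^2-1)/24}$, where $\Delta=\eta^{24}$, so $\overline{\Phi}{}^r\in W_{r(\ell+1)/2}$. The integer $\rho\ell-r(\ell+1)/2$ is at least $(\ell-r)/2>2$. Hence $\overline{\Phi}{}^r\in W_{\rho\ell-3}$. Since also $\rho\le\ell-3$, we obtain from \eqref{serre} that
\[
W_{n\ell+1}\op D_r\subseteq W_{n+\rho}\quad(n\ge0),\qquad W_{n+\rho}\op U\subseteq W_n\quad(n\ge1).
\]
These inclusions contain all three claims.
\end{proof}

\section{The action of $U$ and $D_r$}\label{S3}

\subsection{The expansion at the cusp $0$}
For $f\in M_k^!(\Gamma_0(\ell))$ with $k$ even, put
\[
f^*(z):=z^{-k}f(-1/z).
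\]
This is a Laurent series in $q^{1/\ell}$. For a Laurent series $F$ in any fractional power of $q$, and rational $c$, we write $v(F)\ge c$ to mean that the coefficients of $\ell^{-c}F$ are algebraic integers. Substituting $az+b$ for $z$, with $a>0$ and $b$ rational, preserves this condition. So does multiplying by $\eta(az+b)^{\pm1}$.

The next lemma is the estimate on which everything rests. The matrix identity in its proof is standard, and appears in \cite{BLMT,BW,G,Y}.

\begin{lemma}\label{cusp}
Let $r\ge0$. If $f\in M_k^!(\Gamma_0(\ell))\cap\Zq$ and $v(f^*)\ge c$, then
\[
v\big((f\op D_r)^*\big)\ge\min\left(-1-\frac r2,\ c+k-1-r\right).
\]
\end{lemma}

\begin{proof}
With $w_t:=(t-1/z)/\ell$ we have
\[
(f\op D_r)^*(z)=\ell^{-1}z^{-k}\sum_{t=0}^{\ell-1}f(w_t)\frac{\eta(\ell^2w_t)^r}{\eta(w_t)^r}.
\]
Write $\sim$ for equality up to a root of unity. For every $t$,
\[
\eta(\ell^2w_t)=\eta(\ell t-\ell/z)\sim\sqrt{z/\ell}\,\eta(z/\ell).
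\]
Since $w_0=-1/(\ell z)$, we have $f(w_0)=(\ell z)^kf^*(\ell z)$ and $\eta(w_0)\sim\sqrt{\ell z}\,\eta(\ell z)$. For $t\ne0$, choose $t'$ with $tt'\equiv-1\pmod\ell$ and put $u_t:=(z+t')/\ell$. The matrix
\[
\begin{pmatrix}t&-(tt'+1)/\ell\\ \ell&-t'\end{pmatrix}\in\Gamma_0(\ell)
\]
takes $u_t$ to $w_t$, and $\ell u_t-t'=z$. So $f(w_t)=z^kf(u_t)$ and $\eta(w_t)\sim\sqrt z\,\eta(u_t)$. Altogether, for certain roots of unity $\zeta_t$,
\[
(f\op D_r)^*(z)=\eta(z/\ell)^r\left(\ell^{k-1-r}\zeta_0\frac{f^*(\ell z)}{\eta(\ell z)^r}+\ell^{-1-r/2}\sum_{t=1}^{\ell-1}\zeta_t\frac{f(u_t)}{\eta(u_t)^r}\right).\qedhere
\]
\end{proof}

The trace, used as in \cite{AL} and \cite[\S3]{S}, turns such a bound into a congruence with a form of level one.

\begin{lemma}\label{trace}
Let $k\ge4$ be even, and let $g\in M_k^!(\Gamma_0(\ell))\cap\Zq$ satisfy $v(g^*)\ge c$.
\begin{enumerate}
\item If $c>-1$, then $\bar g\in\Mb_k$.
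\item If $j$ is an integer with $1\le j\le c+k-1$, then $g\op U\in M_k+\ell^j\Zq$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form
\[
\Tr g:=g+\sum_{t=0}^{\ell-1}g^*(z+t)
\]
has level one, and the sum over $t$ is $\ell$ times a subseries of $g^*$. Next, $h(z):=g^*(\ell z)$ is a multiple of the Fricke transform of $g$, so it lies in $M_k^!(\Gamma_0(\ell))$. We have $h^*(z)=\ell^{-k}g(z/\ell)$, and therefore
\[
\ell^{k-1}\Tr h=g\op U+\ell^{k-1}g^*(\ell z).
\]
Take $(f,a)=(g,c+1)$ in case (1), and $(f,a)=(g\op U,j)$ in case (2). In both cases we have found $F\in M_k^!(\SL_2(\Z))$ with $v(F-f)\ge a$.

Choose $f_0\in M_k$ agreeing with $f$ through the term $q^s$, where $s=\dim S_k$. The coordinates of $F-f_0$ in the basis (F2) are coefficients of $F-f$. Hence $v(F-f_0)\ge a$, and so $v(f-f_0)\ge a$. As $f-f_0$ has coefficients in $\Z$, it is divisible by $\ell^{\lceil a\rceil}$.
\end{proof}

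\subsection{A stable group for $p_r$}
For $j\ge1$ put $k_j:=\ell^{j-1}(\ell-1)$, and define
\[
\cN_j:=M_{k_j}+\ell^j\Zq,\qquad \cB:=\bigcap_{j\ge1}\cN_j.
\]
Then $\overline{\cB}\subseteq\Mb_{\ell-1}$. Also $1\in\cB$, because $E^{\ell^{j-1}}\equiv1\pmod{\ell^j}$.

\begin{proposition}\label{Bpr}
Suppose that $r\ge1$ and $\ell\ge r+5$. Then $Y_r$ preserves $\cB$, and
\[
(\cB\cap\ell\Zq)\op Y_r\subseteq\ell\cB.
\]
\end{proposition}

\begin{proof}
Let $f\in M_{k_j}$. Then $f^*=f$, and $k_j\ge j(r+4)\ge j+r+3$. Lemma~\ref{cusp} gives $v((f\op D_r)^*)\ge-1-r/2$, and Lemma~\ref{trace}(2) then gives $f\op Y_r\in\cN_j$. So $Y_r$ preserves each $\cN_j$, and hence $\cB$.

Now let $g\in\Zq$ with $\ell g\in\cB$. For every $j\ge1$, dividing by $\ell$ gives $g_j\in M_{k_j}$ with $g\equiv g_j\pmod{\ell^{j-1}}$. The form $g_jE^{k_j}$ has weight $k_{j+1}$ and is congruent to $g_j$ modulo $\ell^j$. Thus $h:=(g_{j+1}-g_jE^{k_j})/\ell^{j-1}$ lies in $M_{k_{j+1}}$, and
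\[
g\equiv g_j+\ell^{j-1}h\pmod{\ell^j}.
\]
We have just seen that $g_j\op Y_r\in\cN_j$. Lemma~\ref{filtration}, with $n=\ell^{j-1}$, gives $\bar h\op Y_r\in\Mb_{k_j}$, so $\ell^{j-1}h\op Y_r\in\cN_j$ too. Hence $g\op Y_r\in\cN_j$ for every $j$.
\end{proof}

\subsection{A stable group for $\spt$}
In weight $2$ we need neither higher weights nor filtrations. Define
\[
\cB_{\spt}:=\{f\in M_2^!(\Gamma_0(\ell))\cap\Zq: v(f^*)\ge-3/2\}.
\]

\begin{proposition}\label{Bspt}
The operators $U$ and $D_1$ preserve $\cB_{\spt}$, and
\[
(\cB_{\spt}\cap\ell\Zq)\op U\subseteq\ell\cB_{\spt}.
\]
Moreover $\overline{\cB}_{\spt}=\Mb_{\ell+1}$ and $L_\ell(\spt,1;z)\in\cB_{\spt}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{cusp} with $k=2$. The case $(r,c)=(1,-3/2)$ gives the claim about $D_1$. The case $(r,c)=(0,-5/2)$ shows that $g\op U\in\cB_{\spt}$ whenever $g\in\Zq$ and $\ell g\in\cB_{\spt}$. This gives both claims about $U$.

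We have $H\in1+\ell q\Zq$ and $H^*(z)=\pm\ell\,\eta(z)^{2\ell}/\eta(z/\ell)^2$. If $f\in\cB_{\spt}$, then $v((fH)^*)\ge-1/2$, so $\bar f=\overline{fH}\in\Mb_{\ell+1}$ by Lemma~\ref{trace}(1). Conversely, if $g\in M^!_{\ell+1}(\Gamma_0(\ell))\cap\Zq$ and $v(g^*)\ge0$, then $v((g/H)^*)\ge-1$, so $g/H\in\cB_{\spt}$. This applies to every $g\in M_{\ell+1}$, and by (F4) it applies to $g=G$.
\end{proof}

\section{The stable modules}\label{S4}

\subsection{The spaces modulo $\ell$}
If $T$ is an endomorphism of a finite-dimensional space $V$, then $V\op T^n$ is independent of $n$ for large $n$. We call this space the \emph{stable image}. It is the largest subspace that $T$ maps onto itself.

Let $\Seven(r)$, $\Sodd(r)$, and $\cS(\spt)$ be the stable images of $Y_r$ on $\Mb_{\ell-1}$, of $X_r$ on $\Mb_{\kodd(r)}$, and of $X_1$ on $\Mb_{\ell+1}$, respectively. Here $\ell\ge r+5$ in the first two cases. The operators act on these spaces by Lemma~\ref{filtration} and Proposition~\ref{Bspt}. Set $\nu:=\lceil r(\ell^2-1)/(24\ell^2)\rceil$ and
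\begin{align*}
d_\ell(r)&:=\min\{t\ge0:\Mb_{\ell-1}\op D_rX_r^t\subseteq\Sodd(r)\},\\
d'_\ell(r)&:=\min\{t\ge0:(\Mb_{\ell-1}\cap q^\nu\F_\ell[[q]])\op Y_r^t\subseteq\Seven(r)\},\\
d_\ell(\spt)&:=\min\{t\ge0:\Mb_{\ell+1}\op D_1X_1^t\subseteq\cS(\spt)\}.
\end{align*}

\begin{remark}
These are the constants of \cite[\S5]{BLMT}. Indeed, the stable images consist of cusp forms by \eqref{order}, and by (F2) a form modulo $\ell$ has a lift with the same order of vanishing. We pair $Y_r$ with the even space, as in \cite[\S4]{BLMT}. The letters $X_r$ and $Y_r$ are interchanged where \cite[\S5]{BLMT} restates that definition.
\end{remark}

\begin{lemma}\label{dimension}
We have $\Sodd(r)\op U\subseteq\Seven(r)$, and
\[
\dim\Seven(r)\le\dim\Sodd(r)\le R_\ell(r),\qquad\dim\cS(\spt)\le R_\ell(\spt).
\]
\end{lemma}

\begin{proof}
Since $X_rU=UY_r$ and $Y_rD_r=D_rX_r$, Lemma~\ref{filtration} shows that $U$ maps $\Sodd(r)$ to $\Seven(r)$ and that $D_r$ maps $\Seven(r)$ to $\Sodd(r)$. The second map is injective, because $Y_r=D_rU$ is injective on $\Seven(r)$.

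Let $k=\kodd(r)$, or let $k=\ell+1$ and $r=1$ in the case of $\spt$. The number $x:=r(\ell^2-1)/(24\ell)$ is not an integer. By \eqref{order}, the elements of $\Sodd(r)$, or of $\cS(\spt)$, vanish to order greater than $\fl x$. By (F2), the dimension is therefore at most $\max(0,\dim S_k-\fl x)$.

It remains to see that $\dim S_k\ge\fl x$. In the first case $k-12x\ge(\ell-1)(\ell-r)/(2\ell)>2$, and in the second $k-12x>\ell/2+1>2$. Hence $\dim S_k\ge(k-14)/12>x-1$.
\end{proof}

\subsection{Passing from $\ell$ to $\ell^m$}
The following proposition does the work of the ordinary projector in the overconvergent approach.

\begin{proposition}\label{abstract}
Let $T$ be an additive map of $\Zq$ to itself, let $B\subseteq\Zq$ be a subgroup preserved by $T$, and put $K:=B\cap\ell\Zq$. Suppose that
\begin{enumerate}
\item[(a)] $\overline B$ is finite and $T$ is injective on $\overline B$;
\item[(b)] $K\op T^e\subseteq\ell B$ for some $e\ge1$.
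\end{enumerate}
Let $f\in B$ and $m\ge1$, and let $\Omega$ be the span modulo $\ell^m$ of the series $f\op T^n$ with $n\ge e(m-1)$. Then $\Omega\op T=\Omega$, and $\Omega$ has rank at most $\dim\overline B$.
\end{proposition}

\begin{proof}
By (a), some power $T^N$ with $N\ge1$ is the identity on $\overline B$. Put $Q:=1-T^N$. Then $B\op Q\subseteq K$, and so $K\op T^eQ\subseteq\ell K$ by (b). It follows that
\[
f\op T^{e(m-1)}Q^m=f\op Q\,(T^eQ)^{m-1}\in\ell^{m-1}K\subseteq\ell^m\Zq.
\]
Thus $(1-T^N)^m$ annihilates $\Omega$. This polynomial has leading coefficient $\pm1$, so $\Omega$ is finite. It has constant term $1$, so $T$ is bijective on $\Omega$.

The rank of the finite abelian $\ell$-group $\Omega$ is the dimension of its $\ell$-torsion subgroup $\Omega[\ell]$. Each element of $\Omega[\ell]$ is represented by some $g\in B\cap\ell^{m-1}\Zq$. Using (b) $m-1$ times, and removing a factor $\ell$ each time, we get $g\op T^{e(m-1)}\in\ell^{m-1}B$. But $T$ permutes $\Omega[\ell]$. Hence $\Omega[\ell]$ lies in the image of $\ell^{m-1}B$ modulo $\ell^m$, which is isomorphic to $\overline B$.
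\end{proof}

\section{Proofs of the main theorems}\label{S5}

By \eqref{recursion}, the module $\Lambda(b+1)$ is the image of $\Lambda(b)$ under $D_r$ or $U$, according to the parity of $b$. So if $\Lambda(b)=\Lambda(b+2)$ for one value of $b$, the same holds for all larger values. The two stable modules are then images of each other, and they are isomorphic if one is finite. It is therefore enough to treat a single $b$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $d=d_\ell(r)$ and $d'=d'_\ell(r)$. We apply Proposition~\ref{abstract} with
\[
T=Y_r,\qquad B=\{g\in\cB:\bar g\in\Seven(r)\},\qquad e=d'+1,\qquad f=L_{2d+2}.
\]
By Proposition~\ref{Bpr} and the definition of $\Seven(r)$, the group $B$ is preserved by $Y_r$ and satisfies (a). If $g\in K$, then Proposition~\ref{Bpr} gives $g\op Y_r=\ell h$ with $h\in\cB$. By \eqref{order} we have $h\in q^\nu\Zq$, so $h\op Y_r^{d'}\in B$. This proves (b).

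The series $L_{2d+1}=1\op D_rX_r^d$ reduces into $\Sodd(r)$. By Lemma~\ref{dimension}, $L_{2d+2}$ reduces into $\Seven(r)$. Also $L_{2d+2}=1\op Y_r^{d+1}\in\cB$, so $f\in B$.

The module $\Omega$ of the proposition is $\Lambda(b)$ for $b=2(d+1)+2(d'+1)(m-1)$. Hence $\Lambda(b)=\Lambda(b+2)$, and the rank is at most $\dim\Seven(r)\le R_\ell(r)$.

Finally, $X_r$ has some finite order $N$ on $\Sodd(r)$. So $L_{2d+1}\equiv L_{2d+1+2N}\pmod\ell$, which gives $b_\ell(r,1)\le2d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainspt}]
Write $d=d_\ell(\spt)$. We apply Proposition~\ref{abstract} with
\[
T=X_1,\qquad B=\{g\in\cB_{\spt}:\bar g\in\cS(\spt)\},\qquad e=d+1,\qquad f=L_{2d+3}.
\]
By Proposition~\ref{Bspt}, the group $B$ is preserved by $X_1$ and satisfies (a), and $\cB_{\spt}\op D_1X_1^d\subseteq B$. Since $K\op U\subseteq\ell\cB_{\spt}$, this inclusion gives (b). Since $L_2\in\cB_{\spt}$, it also gives $f=L_2\op D_1X_1^d\in B$. Hence $\Lambda(b)=\Lambda(b+2)$ for
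\[
b=2d+3+2(d+1)(m-1)=2(d+1)m+1,
\]
and the rank is at most $\dim\cS(\spt)\le R_\ell(\spt)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rankone}]
Let $b=b_\ell(r,m)$. One of $X_r$ and $Y_r$ is an automorphism of the cyclic group $\Lambda(b)$ taking $L_b$ to $L_{b+2}$. So $L_{b+2}\equiv CL_b\pmod{\ell^m}$ with $C$ prime to $\ell$. By \eqref{recursion}, this persists for all larger $b$. If the rank is $0$, then $L_b\equiv0\pmod{\ell^m}$ for all these $b$. Now divide by the power of $\eta$ in \eqref{Ldef}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{garvan}]
Put $K:=\cB_{\spt}\cap\ell\Zq$. For these primes $S_{\ell+1}=0$. So by Proposition~\ref{Bspt}, an element of $\cB_{\spt}$ lies in $K$ as soon as $\ell$ divides its constant term. In particular $L_1\in K$, which is the known trace proof of Andrews's congruences modulo $\ell$ (see \cite{Si}). By \eqref{order} we also have $\cB_{\spt}\op D_1\subseteq K$, and therefore $K\op X_1\subseteq\ell\cB_{\spt}\op D_1\subseteq\ell K$.

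It follows that $L_b$, and hence $P_b$, is divisible by $\ell^{\fl{(b+1)/2}}$. By \eqref{Pspt} and induction on $b$, starting from $b=1,2$, this power of $\ell$ divides $\mathbf a(n)$ whenever $24n\equiv1\pmod{\ell^b}$. For such $n$ we have $\mathbf a(n)\equiv12\,\spt(n)\pmod{\ell^b}$.
\end{proof}

\end{document}
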